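\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{Hilbert's theorem for trace-positive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }

\begin{document}
\begin{abstract}
We find all pairs $(g,d)$ such that every trace-positive symmetric form of degree $2d$ in $g$ noncommuting variables is a sum of hermitian squares and commutators. Apart from forms in one variable and quadratic forms, the only such case is that of binary quartics. In particular, the property fails for binary sextics and for ternary quartics, which answers two open questions. It also fails for inhomogeneous quartics in two variables, contrary to a statement in the literature.

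We show further that the cone of trace-positive forms is not semialgebraic if $g\geq2$ and $d\geq3$, or if $g\geq4$ and $d=2$. The proof uses families of graded $*$-algebras whose representations exist only at special values of a parameter.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
Hilbert \cite{Hi} proved that every nonnegative real form of degree $2d$ in $g$ commuting variables is a sum of squares precisely when $g\leq2$, or $d=1$, or $(g,2d)=(3,4)$. For a polynomial in noncommuting variables, evaluated on symmetric matrices of all sizes, there are two natural notions of positivity. One may require that all values be positive semidefinite. Then the polynomial is always a sum of hermitian squares, by a theorem of Helton \cite{He} (see also McCullough \cite{Mc}). Alternatively, one may require only that all values have nonnegative trace. Such polynomials are called \emph{trace-positive}, and the obvious examples are the sums of hermitian squares and commutators. Klep and Schweighofer related trace-positive polynomials to the Connes embedding problem \cite{KS1} and to the Bessis--Moussa--Villani conjecture \cite{KS2}.

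Not every trace-positive polynomial is of the obvious kind. In two variables, there is an inhomogeneous example of degree $6$, a lift of the Motzkin polynomial \cite{KS1}. There is also a homogeneous example of degree $12$, which comes from the Bessis--Moussa--Villani conjecture; see \cite{KS2, LS}. The analogue of Hilbert's list has remained unknown, however. Keren \cite{Ke} has recently shown that a symmetric trace-positive binary sextic with vanishing abelianization is a sum of hermitian squares and commutators. Among the open questions in \cite[\S8]{Ke} are the following two. What is the least degree of a symmetric homogeneous counterexample in two variables? Does Hilbert's theorem on ternary quartics have a tracial analogue?

In this paper, we obtain the complete list (Theorem \ref{t:hilbert}). It consists of the cases $g=1$, $d=1$, and $(g,2d)=(2,4)$. Thus, the least degree in the first question is $6$, and the answer to the second question is negative. For polynomials that are not required to be homogeneous, only the cases $g=1$ and $d=1$ remain. Indeed, we will see that
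\begin{equation}\label{e:quartic}
q=8\,(x^2-x-2)^2+4\,(y^2-1)^2+4\,(xy+yx)^2-1
\end{equation}
is trace-positive but is not a sum of hermitian squares and commutators. This contradicts the theorem of Burgdorf and Klep \cite{BK} that no such polynomial of degree at most four in two variables exists. The verification takes less than a page and is given in \S\ref{ss:quartic}. The homogeneous case of their theorem is correct, and we include a proof.

The failure is usually much more serious than in the commutative setting. We prove that, already for binary sextics, the cone of trace-positive forms is not semialgebraic (Theorem \ref{t:semialg}). Hence it is described by no semidefinite program, and membership in it cannot be tested on matrices of any bounded size. The same is true in all cases outside the above list, except possibly for ternary quartics, where we do not know whether the cone is semialgebraic.

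The reason for this is a quantization phenomenon of the kind familiar from the Jones index \cite{Jo}. There are homogeneous relations, depending polynomially on a parameter, that can be solved in symmetric matrices for an infinite sequence of parameter values but not for generic values. We use two such families. One consists of down-up algebras in the sense of Benkart and Roby \cite{BR}. The other is a homogeneous version of the algebra of four projections with scalar sum, studied by Kruglyak, Rabanovich, and Samo\u{\i}lenko \cite{KRS}. Our analysis of both follows the standard method of dynamical systems in the theory of $*$-representations; cf.~\cite{OS}. Sums of projections were used earlier by Dykema, Paulsen, and Prakash \cite{DPP} to show that sets of quantum correlations need not be closed, and Fu, Miller, and Slofstra \cite{FMS} proved undecidability results for correlation sets of a large fixed size. In those settings the operators are bounded a priori. For forms there is no such bound, and we replace it by H\"older's inequality with exponents less than one.

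\subsection{Layout of the paper}
In \S\ref{s:prelim}, we define the two cones to be compared and recall some inequalities for singular values. The main theorems are stated in \S\ref{s:main}, where we also dispose of the affirmative cases.

Section \ref{s:aniso} contains our construction of trace-positive forms out of homogeneous relations. It is applied in \S\ref{s:semialg} to prove Theorem \ref{t:semialg}.

In \S\ref{s:low}, we treat quartics in two and three variables and finish the proof of Theorem \ref{t:hilbert}. We end with a concrete binary sextic.

\section{Trace-positive polynomials}\label{s:prelim}
\subsection{The two cones}
Fix integers $g,d\geq1$. Let $F=\R\langle x_1,\ldots,x_g\rangle=\bigoplus_{k\geq0}F_k$ be the free algebra, graded by the length of words. Elements of $F_k$ are called \emph{forms} of degree $k$. Let $*$ be the anti-involution that fixes each $x_i$. We extend it conjugate-linearly to $F_\C=F\otimes_\R\C$. An element $f$ is \emph{symmetric} if $f=f^*$, and elements $p^*p$ are called \emph{hermitian squares}. We write $f\sim f'$ if $f-f'$ belongs to $[F,F]$, the linear span of commutators. Throughout, we put
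\[
h:=x_1^2+\cdots+x_g^2.
\]

A symmetric element $f\in F$ is \emph{trace-positive} if $\tr f(X)\geq0$ for every $n\geq 1$ and every tuple $X=(X_1,\ldots,X_g)$ of real symmetric $n\times n$ matrices. Define
\begin{align*}
P_{g,2d}&:=\{f\in F_{2d}\mid f=f^*,\ f\text{ is trace-positive}\},\\
\Sigma_{g,2d}&:=\{f\in F_{2d}\mid f=f^*,\ f\sim \textstyle\sum_jp_j^*p_j\text{ for some }p_j\in F\}.
\end{align*}
Clearly, $\Sigma_{g,2d}\subseteq P_{g,2d}$. The following lemma is well known.

\begin{lemma}\label{l:degree}
\vi If $\deg f\leq2d$ and $f\sim\sum_jp_j^*p_j$, then $\deg p_j\leq d$ for all $j$. If, in addition, $f\in F_{2d}$, then each $p_j$ may be replaced by its component of degree $d$.

\vii The cone $\Sigma_{g,2d}$ is semialgebraic.
\end{lemma}

\begin{proof}
Let $e=\max_j\deg p_j$, and let $p'_j$ be the component of $p_j$ of degree $e$. Suppose that $e>d$. Since $[F,F]$ is a graded subspace, we get $\sum_j(p_j')^*p'_j\sim0$. Taking traces, we see that each $p_j'$ vanishes on all tuples of symmetric matrices. Now equip $F/F_{>e}$ with the inner product for which the words are orthonormal. Let $\ell_i$ be left multiplication by $x_i$, and put $X_i=\ell_i+\ell_i^\top$. The component of degree $e$ of the vector $p_j'(X)1$ equals $p_j'$. Hence all $p'_j$ are zero, a contradiction. The second claim of (i) follows by taking components of degree $2d$.

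By (i), a symmetric form $f$ lies in $\Sigma_{g,2d}$ if and only if $f\sim\sum G_{vw}\,v^*w$ for a positive semidefinite matrix $G$ indexed by the words of length $d$. So (ii) follows from the Tarski--Seidenberg theorem, which says that projections of semialgebraic sets are semialgebraic \cite[\S2.2]{BCR}.
\end{proof}

\subsection{Schatten quasi-norms}
For a complex square matrix $A$ and a real number $p>0$, put $\|A\|_p=\bigl(\tr (A^*A)^{p/2}\bigr)^{1/p}$. We will need three standard inequalities:
\begin{align}
\tr A^p&\leq\tr B^p &&\text{if }\ 0\leq A\leq B,\label{e:mono}\\
\|AB\|_p&\leq\|A\|_{p'}\,\|B\|_{p''} &&\text{if }\ 1/p=1/p'+1/p'',\quad p',p''>0,\label{e:holder}\\
\|A+B\|_p^p&\leq\|A\|_p^p+\|B\|_p^p &&\text{if }\ 0<p\leq1.\label{e:triangle}
\end{align}
The first one follows from the minimax principle. For the other two, see \cite[Theorem 4.9]{FK}. It is essential for us that none of them involves the size of the matrices.

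\section{Main results}\label{s:main}
\subsection{The classification}
Our first result is the tracial counterpart of Hilbert's theorem.

\begin{theorem}\label{t:hilbert}
\vi One has $P_{g,2d}=\Sigma_{g,2d}$ if and only if $g=1$, or $d=1$, or $(g,2d)=(2,4)$.

\vii Every trace-positive element of $F$ of degree at most $2d$ is a sum of hermitian squares and commutators if and only if $g=1$ or $d=1$.
\end{theorem}

The proof will be completed in \S\ref{ss:end}. Most of the negative cases are consequences of the following stronger result, proved in \S\ref{s:semialg}.

\begin{theorem}\label{t:semialg}
Assume that $g\geq2$ and $d\geq3$, or that $g\geq4$ and $d=2$. Then the cone $P_{g,2d}$ is not semialgebraic.
\end{theorem}

\begin{corollary}
Let $g$ and $d$ be as in Theorem \ref{t:semialg}.

\vi The cone $P_{g,2d}$ is not a linear image of the solution set of a linear matrix inequality.

\vii For every $n$, there is a symmetric form of degree $2d$ in $g$ variables that has nonnegative trace on all symmetric matrices of size at most $n$, but is not trace-positive.
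\end{corollary}

\begin{proof}
By the Tarski--Seidenberg theorem, a linear image as in (i) is semialgebraic. So is the cone of symmetric forms with nonnegative trace on matrices of size at most $n$, and this cone contains $P_{g,2d}$.
\end{proof}

\subsection{The affirmative cases}\label{ss:yes}
If $g=1$ or $d=1$, then an element of degree at most $2d$ is determined modulo commutators by its abelianization. The abelianization of a trace-positive element is a nonnegative polynomial, which is either univariate or at most quadratic. It is therefore a sum of squares of polynomials of degree at most $d$, and these lift to symmetric elements of $F$.

The remaining affirmative case is contained in the statement of \cite{BK}. In view of \S\ref{ss:quartic}, we give an independent proof.

\begin{proposition}
One has $P_{2,4}=\Sigma_{2,4}$.
\end{proposition}

\begin{proof}
Write $x,y$ for the variables, and put $v_1=x^2$, $v_2=\frac12(xy+yx)$, and $v_3=y^2$. Up to cyclic rotation, the words of length four are $x^4$, $x^3y$, $x^2y^2$, $xyxy$, $xy^3$, and $y^4$. It follows that every $f\in F_4$ satisfies $f\sim\sum Q_{ij}v_iv_j$ for a real symmetric $3\times3$ matrix $Q$, which we view as a quadratic form on $\R^3$.

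Assume that $f$ is trace-positive. On a pair of traceless symmetric $2\times2$ matrices, the $v_i$ take scalar values $\nu_i$. These are the entries of the Gram matrix of an arbitrary pair of vectors in the Euclidean plane. Since $Q(-\nu)=Q(\nu)$, we deduce that $Q(\nu)\geq0$ whenever $D(\nu):=\nu_1\nu_3-\nu_2^2\geq0$.

The S-lemma \cite[Theorem 2.2]{PT} states that, if a quadratic form $Q$ is nonnegative on the set $\{D\geq0\}$, and the quadratic form $D$ takes a positive value, then $Q-cD$ is positive semidefinite for some $c\geq0$. Hence $f$ is equivalent to a sum of squares of linear combinations of the $v_i$, plus $c\,(v_1v_3-v_2^2)$. It remains to note that $v_1v_3-v_2^2\sim\frac14[x,y]^*[x,y]$.
\end{proof}

\section{Anisotropic relations}\label{s:aniso}
\subsection{From relations to trace inequalities}
Let $\mathbf r=(r_1,\ldots,r_s)$ be a family of forms, $r_i\in F_{d_i}$, where $d_i\leq d$. Let $I\subseteq F_\C$ be the two-sided ideal that they generate. We say that $\mathbf r$ is \emph{anisotropic} if there exist $M\geq1$ and finitely many homogeneous elements $p_j\in F_\C$ of degree $M$ such that
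\begin{equation}\label{e:aniso}
E:=h^M+\sum\nolimits_jp_j^*p_j\ \in\ I.
\end{equation}
Associated with $\mathbf r$ is the form
\[
R_d(\mathbf r):=\sum_{i}\sum_{v,w}\ (v\,r_i\,w)^*(v\,r_i\,w)\ \in\ \Sigma_{g,2d},
\]
where $v$ and $w$ run over all pairs of words of total length $d-d_i$.

The identity \eqref{e:aniso} may have very large degree. The next result shows that it nevertheless implies a trace inequality in degree $2d$.

\begin{proposition}\label{p:gap}
\vi If $\mathbf r$ is anisotropic, then $R_d(\mathbf r)-\eps h^d\in P_{g,2d}$ for all sufficiently small $\eps>0$.

\vii If all the $r_i$ vanish on a nonzero tuple of complex hermitian matrices, then $R_d(\mathbf r)-\eps h^d\notin P_{g,2d}$ for every $\eps>0$.
\end{proposition}

\begin{proof}
Replacing $E$ by $hEh$ increases $M$ by $2$. So we may assume that $M\geq d$. Put $p=d/M\leq1$. The component of $I$ of degree $2M$ is spanned by the products of a word, one of the $r_i$, and another word. Each such product has a factor $v\,r_i\,w$ of degree exactly $d$. Thus, we can write
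\[
E=\sum\nolimits_\nu c_\nu\,v_\nu\,t_\nu\,w_\nu ,
\]
a finite sum, where $c_\nu\in\C$, each $t_\nu$ is one of the elements $v\,r_i\,w$ occurring in $R_d(\mathbf r)$, and $v_\nu,w_\nu$ are words of total length $2M-d$.

Let $X$ be a nonzero tuple of symmetric matrices, rescaled so that $\tr h(X)^d=1$, and put $\varrho=\tr R_d(\mathbf r)(X)$. Since $X_i^2\leq h(X)$, inequality \eqref{e:mono} gives $\|X_i\|_{2d}\leq1$. Also, $\|t_\nu(X)\|_2^2\leq\varrho$. Now
\[
\frac{2M-d}{2d}+\frac12=\frac1p,
\]
so \eqref{e:holder} yields $\|(v_\nu t_\nu w_\nu)(X)\|_p\leq\varrho^{1/2}$. By \eqref{e:aniso}, we have $0\leq h(X)^M\leq E(X)$. Using \eqref{e:mono} and \eqref{e:triangle}, we find
\[
1=\tr\bigl(h(X)^M\bigr)^p\ \leq\ \|E(X)\|_p^p\ \leq\ \varrho^{\,p/2}\sum\nolimits_\nu|c_\nu|^p .
\]
Therefore $\varrho\geq\bigl(\sum_\nu|c_\nu|^p\bigr)^{-2/p}$, a positive constant independent of $X$ and of its size. This proves (i).

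To prove (ii), regard hermitian operators on $\C^n$ as symmetric operators on $\R^{2n}$. The $r_i$ have real coefficients, so they vanish on the resulting tuple $X$. Hence $\tr R_d(\mathbf r)(X)=0$, while $\tr h(X)^d>0$.
\end{proof}

\subsection{A criterion}
Assume now that each $r_i$ satisfies $r_i^*=\pm r_i$. Then $A:=F_\C/I$ is a graded $*$-algebra.

\begin{lemma}\label{l:crit}
Let $a,b\in A$ be commuting symmetric homogeneous elements of the same positive degree, such that $h=G(a,b)$ in $A$ for a real binary form $G$ of degree $2/\deg a$. Suppose that, for every nonzero $\xi\in\R^2$, there are a real binary form $\Phi$ of even degree and a homogeneous element $w\in A$ such that
\[
\Phi(\xi)<0\qquad\text{and}\qquad \Phi(a,b)=w^*w .
\]
Then $\mathbf r$ is anisotropic.
\end{lemma}

Here, binary forms are ordinary commutative homogeneous polynomials.

\begin{proof}
By compactness, there are finitely many pairs $(\Phi_k,w_k)$ as above such that the sets $\{\Phi_k<0\}$ cover the unit circle. The functions $\psi_k=\max(-\Phi_k,0)$ on the circle are continuous and even, and $\sum_k\psi_k^2\Phi_k=-\sum_k\psi_k^3<0$. By the Weierstrass theorem, each $\psi_k$ is a uniform limit of restrictions of binary forms of even degree. So there are binary forms $\Psi_k$ with $\sum_k\Psi_k^2\Phi_k<0$ on the circle. Multiplying each $\Psi_k^2$ by a suitable power of $\xi_1^2+\xi_2^2$, we obtain binary forms $S_k$, which are sums of squares, such that $\sum_kS_k\Phi_k$ is a negative definite form of some degree $2K>0$.

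Put $M=K\deg a$, so that $G^M$ has degree $2K$. For small $\delta>0$, the form
\[
S_0:=-\sum\nolimits_kS_k\Phi_k-\delta\,G^M
\]
is nonnegative. Being binary, it is a sum of squares. In $A$, we obtain
\[
\delta\,h^M+S_0(a,b)+\sum\nolimits_kS_k(a,b)\,w_k^*w_k=0 .
\]
For any real binary form $T$, the element $T(a,b)$ is symmetric and commutes with $w_k^*w_k=\Phi_k(a,b)$. Hence $T(a,b)^2\,w_k^*w_k$ is the hermitian square of $w_kT(a,b)$. Thus the displayed identity, divided by $\delta$, has the form \eqref{e:aniso}.
\end{proof}

\section{Proof of Theorem \ref{t:semialg}}\label{s:semialg}
\subsection{}\label{ss:strategy}
For $g'\geq g$, the cone $P_{g,2d}$ is the intersection of $P_{g',2d}$ with a linear subspace. So it is enough to consider the cases $g=2$, $d\geq3$ and $g=4$, $d=2$. In each of them we will apply the following lemma.

\begin{lemma}\label{l:family}
Let $\mathbf r_\lambda$ be a family of forms of fixed degrees at most $d$, whose coefficients are polynomials in a parameter $\lambda$, and let $J\subseteq\R$ be an open interval. Assume that $\mathbf r_\lambda$ is anisotropic for a dense set of $\lambda\in J$, and that $\mathbf r_\lambda$ vanishes on a nonzero tuple of hermitian matrices for infinitely many $\lambda\in J$. Then $P_{g,2d}$ is not semialgebraic.
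\end{lemma}

\begin{proof}
Suppose that it is. By the Tarski--Seidenberg theorem, the set
\[
\Lambda=\{\lambda\in J\mid R_d(\mathbf r_\lambda)-\eps h^d\in P_{g,2d}\ \text{ for some }\eps>0\}
\]
is then a finite union of points and intervals. It is dense in $J$, by Proposition \ref{p:gap}(i). Hence $J\setminus\Lambda$ is finite. This contradicts Proposition \ref{p:gap}(ii).
\end{proof}

\subsection{Two cubic relations}\label{ss:downup}
Let $g=2$, and write $x,y$ for the variables. Let $\mathbf r_\lambda$ consist of the two symmetric cubics
\begin{equation}\label{e:cubics}
\begin{aligned}
r_1&=(2-\lambda)\,x^3-\lambda\,(xy^2+y^2x)+(2+\lambda)\,yxy,\\
r_2&=(2-\lambda)\,y^3-\lambda\,(yx^2+x^2y)+(2+\lambda)\,xyx.
\end{aligned}
\end{equation}
In terms of $z=x+iy$, one has
\begin{equation}\label{e:downup}
r:=r_1+ir_2=z^2z^*-\lambda\,zz^*z+z^*z^2 .
\end{equation}
So $I$ is generated by $r$ and $r^*$, and $A$ is the down-up algebra $A(\lambda,-1,0)$ of \cite{BR}.

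\begin{proposition}\label{p:downup}
Let $\lambda=2\cos\theta$, where $0<\theta<\pi$.

\vi If $\theta/\pi$ is irrational, then $\mathbf r_\lambda$ is anisotropic.

\vii If $\theta=\pi/m$ for an integer $m\geq2$, then $\mathbf r_\lambda$ vanishes on a nonzero pair of hermitian matrices.
\end{proposition}

\begin{proof}
In $A$, put $a=z^*z$ and $b=zz^*$. Then $h=\frac12(a+b)$. The equation $z^*r=0$ reads
\[
ab=\lambda a^2-(z^*)^2z^2 .
\]
The right-hand side is symmetric, so $ab=ba$.

Define linear forms $s_j$, $j\in\Z$, in $a$ and $b$ by
\[
s_0=b,\qquad s_1=a,\qquad s_{j-1}+s_{j+1}=\lambda s_j .
\]
We have $bz=za$, and the equation $r=0$ says that $az=z(\lambda a-b)$. Thus, $s_jz=zs_{j+1}$ for $j=0,1$, and therefore for all $j$. By induction on $k\geq1$, we deduce
\begin{equation}\label{e:products}
(z^*)^kz^k=s_1s_2\cdots s_k,\qquad z^k(z^*)^k=s_0s_{-1}\cdots s_{1-k}.
\end{equation}

Now evaluate the linear forms $s_j$ at a nonzero point of $\R^2$. By the recurrence, their values are $\sigma_j=\rho\sin(\varphi+j\theta)$, for some $\rho>0$ and $\varphi\in\R$. Since $\theta/\pi$ is irrational, at most one of the $\sigma_j$ is zero.

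Suppose first that $\sigma_j\neq0$ for all $j\geq1$. The numbers $\varphi+(2k-1)\theta$, $k\geq1$, are dense modulo $\pi$. If such a number lies in $(\pi-\theta,\pi)$ modulo $\pi$, then $\sigma_{2k-1}\sigma_{2k}<0$. For the least $k\geq 1$ with $\sigma_{2k-1}\sigma_{2k}<0$, we get $\sigma_1\cdots\sigma_{2k}<0$. In the remaining case, $\sigma_j\neq0$ for all $j\leq0$, and the same argument produces $k\geq1$ with $\sigma_0\sigma_{-1}\cdots\sigma_{1-2k}<0$. In view of \eqref{e:products}, the hypothesis of Lemma \ref{l:crit} holds with $w=z^{2k}$ or $w=(z^*)^{2k}$, respectively. This proves (i).

For (ii), let $z$ act on $\C^m$, with orthonormal basis $e_1,\ldots,e_m$, by
\[
ze_j=\sqrt{\sin j\theta}\ e_{j+1}\quad(1\leq j<m),\qquad ze_m=0 .
\]
Then $ae_j=\sin(j\theta)\,e_j$ and $be_j=\sin((j-1)\theta)\,e_j$ for all $1\leq j\leq m$. Since $r=zb-\lambda za+az$, we get $re_m=0$ and, for $j<m$,
\[
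re_j=\bigl(\sin(j-1)\theta-2\cos\theta\,\sin j\theta+\sin(j+1)\theta\bigr)\,ze_j=0 .
\]
So $r_1$ and $r_2$ vanish on the hermitian matrices $(z+z^*)/2$ and $(z-z^*)/2i$.
\end{proof}

Lemma \ref{l:family}, with $J=(-2,2)$, now gives Theorem \ref{t:semialg} for $g=2$ and all $d\geq3$.

\subsection{Seven quadratic relations}
Let $g=4$, and write $t,u,x,y$ for the variables. Let $\mathbf r_\lambda$ consist of the commutators $[t,u]$, $[t,x]$, $[t,y]$ together with the four symmetric forms
\begin{equation}\label{e:quadrics}
\begin{aligned}
&(u-t)x+x(u-t),&\qquad &x^2+(u-t)^2-\lambda^2t^2,\\
&(u+t)y+y(u+t),&\qquad &y^2+(u+t)^2-\lambda^2t^2 .
\end{aligned}
\end{equation}

\begin{proposition}
\vi If $\lambda\in\R\setminus\Z$, then $\mathbf r_\lambda$ is anisotropic.

\vii If $\lambda$ is a positive integer, then $\mathbf r_\lambda$ vanishes on a nonzero tuple of symmetric matrices.
\end{proposition}

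\begin{proof}
We apply Lemma \ref{l:crit} to the commuting elements $t,u\in A$. For odd $j$, put
\[
\phi_j=\lambda^2t^2-(u-jt)^2 .
\]
In $A$, one has $x^2=\phi_1$ and $y^2=\phi_{-1}$. In particular, $h$ is a quadratic form in $t$ and $u$. Further, $ux=x(2t-u)$ and $uy=y(-2t-u)$, whence $\phi_jx=x\phi_{2-j}$ and $\phi_jy=y\phi_{-2-j}$. Let $w_k=\cdots xyx$ and $w_k'=\cdots yxy$ be the alternating words of length $k$ ending in $x$ and $y$, respectively. Since $w_{k+1}=w_k'x$ and $w'_{k+1}=w_ky$, induction gives
\begin{equation}\label{e:products2}
w_k^*w_k=\phi_1\phi_3\cdots\phi_{2k-1},\qquad (w_k')^*w_k'=\phi_{-1}\phi_{-3}\cdots\phi_{1-2k}.
\end{equation}

Evaluate the forms $\phi_j$ at a nonzero point $(t_0,u_0)\in\R^2$. If $t_0=0$, then $\phi_1$ is negative. Otherwise, we may assume that $t_0=1$. Then $\phi_j$ is negative for large $|j|$, and it vanishes only if $j=u_0\pm\lambda$. Since $\lambda\notin\Z$, at most one of these two numbers is an odd integer. So one of the sequences $\phi_1,\phi_3,\ldots$ and $\phi_{-1},\phi_{-3},\ldots$ has no zero term. Stopping at its first negative term, we find that one of the products \eqref{e:products2} is negative. This proves (i).

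Now let $\lambda=m$ be a positive integer. Consider the Euclidean space with orthonormal basis $e_k$, $k=1-m,3-m,\ldots,m-1$. Let $t$ act as the identity, and put
\[
ue_k=k\,e_k,\qquad xe_k=\sqrt{m^2-(k-1)^2}\ e_{2-k},\qquad ye_k=\sqrt{m^2-(k+1)^2}\ e_{-2-k}.
\]
Whenever an index on the right is out of range, the coefficient is zero. These operators are symmetric. The operator $x$ reverses the sign of the eigenvalue of $u-1$, and $y$ reverses the sign of the eigenvalue of $u+1$. It follows that all the forms \eqref{e:quadrics} vanish.
\end{proof}

Lemma \ref{l:family}, with $J=\R$, shows that $P_{4,4}$ is not semialgebraic. The proof of Theorem \ref{t:semialg} is complete.\qed

\section{Counterexamples of small degree}\label{s:low}
\subsection{A quartic in two variables}\label{ss:quartic}
This subsection uses nothing from the preceding sections except Lemma \ref{l:degree}(i).

\begin{proposition}\label{p:quartic}
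The polynomial $q$ of \eqref{e:quartic} is trace-positive, and it is not a sum of hermitian squares and commutators.
\end{proposition}

\begin{proof}
\underline{Trace-positivity.}\ Let $X$ and $Y=(y_{ij})$ be symmetric $n\times n$ matrices. We may assume that $X$ is diagonal, with entries $\xi_i$. Put $\rho_i=(Y^2)_{ii}=\sum_jy_{ij}^2$, and let $\delta_i$ be the distance from $\xi_i$ to the set $\{2,-1\}$ of roots of $x^2-x-2$. The distance from $\xi_i$ to the farther root is at least $\max(\delta_i,\frac32)$. Hence
\begin{equation}\label{e:est1}
8\tr(X^2-X-2)^2\ \geq\ \sum\nolimits_i(4\delta_i^4+9\delta_i^2).
\end{equation}
The sum of two roots, equal or not, is $4$, $1$, or $-2$. Therefore $|\xi_i+\xi_j|+\delta_i+\delta_j\geq1$, and the Cauchy--Schwarz inequality gives $(\xi_i+\xi_j)^2\geq\frac13-\delta_i^2-\delta_j^2$. Putting $\kappa_i=\frac13-2\delta_i^2$, we get
\[
\tr(XY+YX)^2=\sum\nolimits_{i,j}(\xi_i+\xi_j)^2y_{ij}^2\ \geq\ \sum\nolimits_i\kappa_i\rho_i .
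\]
Also, $\tr(Y^2-1)^2\geq\sum_i(\rho_i-1)^2$. Completing the square in $\rho_i$, we find
\[
4(\rho_i-1)^2+4\kappa_i\rho_i\ \geq\ 4\kappa_i-\kappa_i^2=\tfrac{11}{9}-\tfrac{20}{3}\delta_i^2-4\delta_i^4 .
\]
Summing over $i$ and adding \eqref{e:est1}, we conclude that
\[
\tr q(X,Y)\ \geq\ \sum\nolimits_i\bigl(\tfrac29+\tfrac73\delta_i^2\bigr)\ >\ 0 .
\]

\underline{A separating functional.}\ Let $\xi$ and $\eta$ be independent random variables, where $\xi$ takes the values $2$ and $-1$ with probabilities $\frac13$ and $\frac23$, and $\eta$ takes the values $\pm1$ with probabilities $\frac12$. On polynomials of degree at most four, let $L_0(f)$ be the expectation of $f(\xi,\eta)$. In particular, $L_0(xyxy)=2$. Define a linear functional $L$ by
\[
L(xyxy)=L(yxyx)=-2,\qquad L(w)=L_0(w)\ \text{ for all other words } w .
\]
Then $L$ is invariant under cyclic rotation of words, so it vanishes on the elements of $[F,F]$ of degree at most four.

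Consider the matrices $\bigl(L_0(v^*w)\bigr)$ and $\bigl(L(v^*w)\bigr)$, indexed by the words of length at most two. The first one is positive semidefinite. The expectations of $\xi\eta$, $\xi^2\eta$, $\xi\eta^2$, $\xi^3\eta$, and $\xi\eta^3$ are zero. So both matrices are block diagonal, with blocks indexed by $\{1,x,y,x^2,y^2\}$ and $\{xy,yx\}$. Their first blocks coincide, and the second block for $L$ is
\[
\begin{pmatrix}2&-2\\-2&2\end{pmatrix}.
\]
Thus, $L(p^*p)\geq0$ whenever $\deg p\leq2$. By Lemma \ref{l:degree}(i), $L$ is nonnegative on every polynomial of degree at most four that is a sum of hermitian squares and commutators. On the other hand,
\begin{equation}\label{e:kernel}
L\bigl((x^2-x-2)^2\bigr)=L\bigl((y^2-1)^2\bigr)=L\bigl((xy+yx)^2\bigr)=0,
\end{equation}
so that $L(q)=-1$.
\end{proof}

\begin{remark}
The moment matrix of $L$ has rank four. Bhardwaj and Zalar \cite{BZ} determined which tracial moment matrices of this rank come from tuples of matrices, and positive semidefiniteness is known not to suffice. That fact alone is compatible with the statement of \cite{BK}. Proposition \ref{p:quartic} shows that $L$ is not even a limit of positive combinations of traces.
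\end{remark}

\subsection{Ternary quartics}
Trace-positivity need not survive homogenization, since the new variable does not commute with the old ones. Proposition \ref{p:gap} allows us to get around this.

\begin{proposition}\label{p:ternary}
One has $P_{3,4}\neq\Sigma_{3,4}$.
\end{proposition}

\begin{proof}
Write $x,y,t$ for the variables, and let $\mathbf r$ consist of
\[
[t,x],\qquad[t,y],\qquad x^2-xt-2t^2,\qquad y^2-t^2,\qquad xy+yx .
\]
We compute in $F_\C/I$. There, $t$ is central and $y$ commutes with $x^2$. Taking the commutator of the third relation with $y$, we get $txy=0$. Hence $t^3x=txy^2=0$. Multiplying the third relation by $t^3$, we obtain $t^5=0$. Since $h=t(x+4t)$, it follows that $h^5\in I$. Thus, $\mathbf r$ is anisotropic.

By Proposition \ref{p:gap}(i), the form $f=R_2(\mathbf r)-\eps h^2$ belongs to $P_{3,4}$ for some $\eps>0$. If it belonged to $\Sigma_{3,4}$, then $f(x,y,1)$ would also be a sum of hermitian squares and commutators. However, \eqref{e:kernel} gives
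\[
L\bigl(f(x,y,1)\bigr)=-\eps\,L_0\bigl((x^2+y^2+1)^2\bigr)<0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:hilbert}}\label{ss:end}
The affirmative cases of both parts were established in \S\ref{ss:yes}. The remaining cases of (i) are $(g,2d)=(3,4)$ and those listed in Theorem \ref{t:semialg}. The first is Proposition \ref{p:ternary}. In the others, $P_{g,2d}$ is not semialgebraic, whereas $\Sigma_{g,2d}$ is semialgebraic by Lemma \ref{l:degree}(ii).

For (ii), let $g\geq2$ and $d\geq2$. The element $q(x_1,x_2)\in F$ is trace-positive. If it were a sum of hermitian squares and commutators in $F$, then setting $x_3=\cdots=x_g=0$ would contradict Proposition \ref{p:quartic}.\qed

\subsection{A binary sextic}
The above proof that $P_{2,6}\neq\Sigma_{2,6}$ is indirect. To obtain a specific example, take $\lambda=\frac32$ in \S\ref{ss:downup}.

\begin{proposition}
For all sufficiently small $\eps>0$, the form
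\[
f=\bigl(x^3-3xy^2-3y^2x+7yxy\bigr)^2+\bigl(y^3-3yx^2-3x^2y+7xyx\bigr)^2-\eps\,(x^2+y^2)^3
\]
belongs to $P_{2,6}$ but not to $\Sigma_{2,6}$.
\end{proposition}

\begin{proof}
In the notation of \eqref{e:cubics} and \eqref{e:downup}, we have
\[
f=4R_3(\mathbf r_{3/2})-\eps h^3=2(r^*r+rr^*)-\eps h^3 .
\]
The number $2\cos\theta=\frac32$ is not an algebraic integer, so $\theta/\pi$ is irrational. Hence $f\in P_{2,6}$ for small $\eps$, by Propositions \ref{p:downup}(i) and \ref{p:gap}(i).

Define the \emph{charge} of a word in $z,z^*$ to be its degree in $z$ minus its degree in $z^*$. There are four rotation classes of words of length six and charge zero. Let $L'$ be the $\C$-linear functional on sextics that takes the value $3$ on the class of $z^3(z^*)^3$, the value $8$ on the class of $(zz^*)^3$, the value $6$ on the other two classes, and the value $0$ on words of nonzero charge. Then $L'$ vanishes on commutators.

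The matrix $\bigl(L'(v^*w)\bigr)$, indexed by the words of length three, is block diagonal with respect to charge. The blocks of charge $\pm3$ are equal to $(3)$. The block of charge $1$, in the basis $z^2z^*$, $zz^*z$, $z^*z^2$, is
\[
\begin{pmatrix}6&6&3\\6&8&6\\3&6&6\end{pmatrix},
\]
and the block of charge $-1$ is the same. This matrix has eigenvalues $0$, $3$, and $17$, and its kernel is spanned by $(1,-\frac32,1)$. Therefore, by Lemma \ref{l:degree}(i), $L'$ is nonnegative on $\Sigma_{2,6}$. Moreover, $L'(rr^*)=L'(r^*r)=0$. Finally, $h^3=\frac18(z^*z+zz^*)^3$ is a positive combination of words of charge zero, so $L'(h^3)>0$. Thus, $L'(f)<0$.
\end{proof}

\begin{thebibliography}{KRS}

\bibitem[BR]{BR} G.~Benkart and T.~Roby, \emph{Down-up algebras}, J. Algebra \textbf{209} (1998), 305--344.

\bibitem[BZ]{BZ} A.~Bhardwaj and A.~Zalar, \emph{The singular bivariate quartic tracial moment problem}, Complex Anal. Oper. Theory \textbf{12} (2018), 1057--1142.

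\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer-Verlag, Berlin, 1998.

\bibitem[BK]{BK} S.~Burgdorf and I.~Klep, \emph{Trace-positive polynomials and the quartic tracial moment problem}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 721--726.

\bibitem[DPP]{DPP} K.~Dykema, V.~Paulsen, and J.~Prakash, \emph{Non-closure of the set of quantum correlations via graphs}, Comm. Math. Phys. \textbf{365} (2019), 1125--1142.

\bibitem[FK]{FK} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem[FMS]{FMS} H.~Fu, C.~Miller, and W.~Slofstra, \emph{The membership problem for constant-sized quantum correlations is undecidable}, arXiv:2101.11087.

\bibitem[He]{He} J.~W.~Helton, \emph{``Positive'' noncommutative polynomials are sums of squares}, Ann. of Math. (2) \textbf{156} (2002), 675--694.

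\bibitem[Hi]{Hi} D.~Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem[Jo]{Jo} V.~F.~R.~Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[Ke]{Ke} D.~Keren, \emph{Homogeneous symmetric trace-positive sextics with vanishing abelianization are sums of Hermitian squares and commutators}, arXiv:2610.12490.

\bibitem[KS1]{KS1} I.~Klep and M.~Schweighofer, \emph{Connes' embedding conjecture and sums of Hermitian squares}, Adv. Math. \textbf{217} (2008), 1816--1837.

\bibitem[KS2]{KS2} I.~Klep and M.~Schweighofer, \emph{Sums of Hermitian squares and the BMV conjecture}, J. Stat. Phys. \textbf{133} (2008), 739--760.

\bibitem[KRS]{KRS} S.~A.~Kruglyak, V.~I.~Rabanovich, and Yu.~S.~Samo\u{\i}lenko, \emph{On sums of projections}, Funct. Anal. Appl. \textbf{36} (2002), 182--195.

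\bibitem[LS]{LS} P.~Landweber and E.~Speer, \emph{On D. H\"agele's approach to the Bessis--Moussa--Villani conjecture}, Linear Algebra Appl. \textbf{431} (2009), 1317--1324.

\bibitem[Mc]{Mc} S.~McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. \textbf{326} (2001), 193--203.

\bibitem[OS]{OS} V.~Ostrovskyi and Yu.~Samo\u{\i}lenko, \emph{Introduction to the theory of representations of finitely presented $*$-algebras. I}, Harwood Academic Publishers, Amsterdam, 1999.

\bibitem[PT]{PT} I.~P\'olik and T.~Terlaky, \emph{A survey of the S-lemma}, SIAM Rev. \textbf{49} (2007), 371--418.

\end{thebibliography}
\end{document}
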